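\documentclass{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{SA}[theorem]{Standing Assumption}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\X}{\mathsf{X}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathsf{m}}
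\newcommand{\1}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The representation property in the plane]{On the Representation Property for strong Markov semimartingales in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Criens and Urusov proved that a regular one-dimensional diffusion semimartingale has the representation property if and only if its scale function is locally absolutely continuous. We extend this criterion to all path-continuous strong Markov semimartingales in dimension $d\le2$, without regularity, ellipticity or Feller assumptions. The scale function is replaced by the mean exit positions from balls. We also prove that, for $d\le 2$, every continuous strong Markov local martingale has the representation property, and that the same holds for every continuous strong Markov semimartingale satisfying the structure condition of arbitrage theory. These results fail in every dimension $d\ge3$. In particular, for continuous processes without drift, the question of Jacod and Yor, and of Stroock and Yor, whether strong Markov solutions of martingale problems are extremal has a positive answer exactly when $d\le2$.
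\end{abstract}

\maketitle

\section{Introduction}

By a \emph{diffusion} we mean a time-homogeneous strong Markov process with continuous paths in a Borel subset of $\bR^d$. A diffusion which is a semimartingale has the \emph{representation property} (RP) if every local martingale of its own filtration is a stochastic integral with respect to its local martingale part. For regular diffusions on an interval this property is well understood. H.~J.~Engelbert and J.~Hess \cite[Theorem~7]{EH} established it on natural scale, in the absence of reflecting boundaries. D.~Criens and M.~Urusov \cite{CU} showed that in general it is equivalent to local absolute continuity of the scale function. Their proof uses local times and the fact that scale function and speed measure determine the law.

\smallskip
In this paper we determine the dimensions in which these two results hold. To a ball $D$ we attach the \emph{scale map} $\s_D$, which sends a starting point to the mean exit position from $D$, given that $D$ is left. For $d\le2$ we prove the following.
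\begin{itemize}
\item An arbitrary diffusion semimartingale has the RP if and only if its scale maps are absolutely continuous with respect to the length and area measures of the process (Theorem~\ref{theo: main}). For $d=1$ this is ordinary absolute continuity, and we obtain the theorem of \cite{CU} without the regularity assumption (Corollary~\ref{cor: 1d}).
\item Every diffusion which is a local martingale, or which more generally satisfies the structure condition, has the RP (Theorem~\ref{theo: SC}).
\end{itemize}
Both statements are false for every $d\ge3$ (Example~\ref{ex: 3d}).

\smallskip
Representation theorems for multidimensional Markov processes are classically obtained from uniqueness for a martingale problem \cite[Theorem~III.4.29]{JS}, or from smoothness of the semigroup or a chain rule for the resolvent \cite{JMP,QY}. None of these is available here. The preprint \cite{Rev} asserts a representation theorem for continuous strong Markov martingales in all dimensions, but Example~\ref{ex: 3d} contradicts that assertion, see Remark~\ref{rem: sharp}.

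\smallskip
The results have two applications. In financial terms, Theorem~\ref{theo: SC} says that a diffusion market with at most two risky assets is complete as soon as it admits no unbounded profit with bounded risk, however degenerate the volatility is. (For hedging in one-dimensional diffusion markets, see \cite{ACU}.) The second application concerns the question of J.~Jacod and M.~Yor \cite{JY}, and of D.~W.~Stroock and M.~Yor \cite{SY}, whether strong Markov solutions of martingale problems are extremal. The counterexample in \cite{CU} depends on a drift. We show that without drift there is no counterexample in the plane, and that there is one in $\bR^3$.

\smallskip
The proofs rest on the following observation. Two copies of a diffusion can be stopped so that they move in disjoint sets and the stopped masses cancel. This is a version of the filling scheme of H.~Rost \cite{Rost}. In the plane, disjoint paths cannot cross, so the difference of two exit distributions from a disc changes sign at most twice. This gives a Lipschitz estimate whose constant does not depend on the process. For smooth elliptic equations without drift, the estimate is Rad\'o's classical gradient bound, see \cite[Chapter~12]{GT}. Related principles for planar random walks appear in \cite{BCLR,CLR,Fomin}. The passage from exit distributions to arbitrary martingales is in the spirit of \cite{BGM}.

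\smallskip
Section~\ref{sec: main} contains the statements and examples, and Section~\ref{sec: pf} the proofs.

\section{The Representation Property for Diffusion Semimartingales} \label{sec: main}

Let $\Omega\triangleq C(\bR_+;\bR^d)$, with coordinate process $\X$, Borel $\sigma$-field $\cF$ and right-continuous canonical filtration $(\cF_t)_{t\ge0}$. Let $J\subset\bR^d$ be a Borel set. A family $(\P_x)_{x\in J}$ of probability measures on $(\Omega,\cF)$ is a \emph{diffusion} if
\begin{enumerate}
\item[(i)] $\P_x$-a.s., $\X_0=x$ and $\X_t\in J$ for all $t\geq 0$;
\item[(ii)] $x\mapsto\P_x(F)$ is Borel for every $F\in\cF$;
\item[(iii)] for every $x\in J$ and every stopping time $T$, on $\{T<\infty\}$ the conditional $\P_x$-law of $\X_{T+\cdot}$ given $\cF_T$ is $\P_{\X_T}$.
\end{enumerate}
These are the axioms of \cite{CU} with regularity omitted. Once a measure is fixed, we augment the filtration by its null sets.

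\begin{example}
For $d=2$ the definition covers every strong Markov selection for an SDE with measurable, possibly degenerate, coefficients. It also covers Walsh's Brownian motion, diffusions on embedded graphs, processes which are sticky or reflected along curves, and the space-time processes of time-inhomogeneous diffusions on the line.
\end{example}

\begin{SA}
A diffusion and a point $x_0\in J$ are fixed, and $\X$ is a semimartingale under $\P\triangleq\P_{x_0}$. Its local martingale part is denoted by $\X^c$.
\end{SA}

\begin{definition}[Representation property]
The \emph{RP} holds if each local $\P$-martingale is of the form $M_0+\int_0^\cdot H_t\,d\X^c_t$ with an $\bR^d$-valued integrand $H\in L^2_{\rm loc}(\X^c)$.
\end{definition}

For an open ball $D$, set $\tau_D\triangleq\inf\{t\ge0\colon\X_t\notin D\}$ and
\[
p_D(x)\triangleq\P_x(\tau_D<\infty),\qquad J_D\triangleq\{x\in J\cap D\colon p_D(x)>0\}.
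\]

\begin{definition}[Scale map]
The \emph{scale map} of $D$ is
\[
\s_D(x)\triangleq\E_x\big[\X_{\tau_D}\mid\tau_D<\infty\big],\qquad x\in J_D.
\]
\end{definition}

For a regular diffusion on an interval $J$ and $\overline D\subset J$, this is the usual scale function, up to an affine transformation.

The set of times $\{t\colon \X_t\in J_D\}$ is a.s.\ open, and on it $\s_D(\X)$ is locally a continuous semimartingale, see Section~\ref{sec: prelim}. For $\varphi=\s_D$ or $\varphi=\id$, write the matrix of quadratic covariations as $d\la\varphi(\X)\ra=c\,dA$ with an increasing process $A$. For Borel subsets $B$ of the domain of $\varphi$, put
\[
\Lambda^\varphi_k(B)\triangleq\E\int_0^\infty\1_B(\X_t)\,e_k(c_t)^{1/k}\,dA_t\in[0,\infty],\qquad k=1,\dots,d,
\]
where $e_k(c)$ is the $k$-th elementary symmetric polynomial in the eigenvalues of $c$. These deterministic measures do not depend on the choice of $A$. In the plane there are two of them: a length measure, built from $\tr c$, and an area measure, built from $\sqrt{\det c}$.

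\begin{definition}[Absolute continuity]
The scale map $\s_D$ is \emph{absolutely continuous} if $\Lambda_k^{\s_D}\ll\Lambda_k^{\id}$ on $J_D$ for $k=1,\dots,d$.
\end{definition}

Our first main result is the following criterion.

\begin{theorem}\label{theo: main}
Let $d\le2$. The following are equivalent:
\begin{enumerate}
\item[\textup{(a)}] The RP holds.
\item[\textup{(b)}] The scale map of every open ball is absolutely continuous.
\end{enumerate}
\end{theorem}

For $d=1$, call a bounded open interval $I\subset J$ \emph{regular} if, from each of its points, the diffusion leaves $I$ through either endpoint with positive probability. If such an interval is visited, then $\Lambda_1^{\s_I}$ is equivalent to $d\s_I$, and $\Lambda_1^\id$ is equivalent to the Lebesgue measure on $I$. This leads to the next result, which contains the main theorem of \cite{CU}.

\begin{corollary}\label{cor: 1d}
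Let $d=1$. The RP holds if and only if, for every regular interval $I$ that is visited with positive $\P$-probability, the function $\s_I$ is locally absolutely continuous on $I$ in the classical sense.
\end{corollary}

We say that the diffusion satisfies the \emph{structure condition} if, under every $\P_x$, the process $\X$ is a semimartingale and there is a predictable process $\theta$ with
\[
\X=x+\X^c+\int_0^\cdot d\la\X\ra_t\,\theta_t,\qquad \int_0^T\theta_t^\top d\la\X\ra_t\,\theta_t<\infty\quad\text{a.s. for all }T>0.
\]
Our second main result shows that in this case nothing has to be checked.

\begin{theorem}\label{theo: SC}
Let $d\le2$. If the structure condition is satisfied, then the RP holds for every $x_0\in J$. In particular, it holds if $\X$ is a local martingale under every $\P_x$.
\end{theorem}

If $\X$ is a local martingale which leaves every ball a.s., then $\s_D=\id$ and Theorem~\ref{theo: main} applies directly. If the process can stay in a ball forever, $\s_D$ need not be the identity, and a further argument is required (Proposition~\ref{prop: Dirichlet}).

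\begin{remark}[Completeness]
For continuous prices, the structure condition is equivalent to the absence of unbounded profit with bounded risk on finite horizons, cf.\ \cite{CS}. By Theorem~\ref{theo: SC} and Girsanov's theorem, for $d\le2$ the only possible density process of an equivalent local martingale measure is the stochastic exponential of $-\int\theta\,d\X^c$.
\end{remark}

Next we show that the restriction on the dimension is necessary.

\begin{example}[A diffusion martingale in $\bR^3$ without the RP]\label{ex: 3d}
As in \cite{CU}, we take a smooth strictly increasing function $\q$ whose derivative vanishes on a Cantor set of positive Lebesgue measure. We can arrange that $\q(\bR)=\bR$ and $|\q''|\le1$. The idea is to cancel the drift of $\q(W)$ with two further coordinates. Let $W,Y^1,W'$ be independent Brownian motions, let
\[
dY^2_t=\big(1+\tfrac12\q''(W_t)\big)^{1/2}\,dW'_t,
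\]
all with arbitrary starting points, and set
\[
Z\triangleq\big(Y^1,\;Y^2,\;\q(W)+(Y^1)^2-(Y^2)^2\big).
\]
The process $Z$ is the image of the Feller process $(W,Y^1,Y^2)$ under a homeomorphism of $\bR^3$. Hence it is a diffusion with the same filtration. It is a martingale, because
\[
dZ^3=\q'(W)\,dW+2Y^1dY^1-2Y^2dY^2 .
\]
Since $Z^1$ is a Brownian motion, $Z$ leaves every ball. Thus all scale maps equal the identity, and both (b) and the structure condition hold. However,
\[
N\triangleq\int_0^\cdot\1_{\{\q'(W_t)=0\}}\,dW_t
\]
is a non-constant martingale with $\la N,Z\ra=0$, so the RP fails. For $d>3$, append independent Brownian motions.
\end{example}

\begin{remark}\label{rem: sharp}
We keep the notation of Example~\ref{ex: 3d}. In (i)--(iv), the same martingale $N$ shows that the RP fails.

(i) Both measures are needed in (b). The process $(\q(W),W')$ satisfies the condition for $k=1$, and $(\q(W),0)$ satisfies it for $k=2$.

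(ii) The square integrability of $\theta$ cannot be dropped. Indeed, $\q''=0$ a.e.\ on $\{\q'=0\}$, so the drift of $\q(W)$ is absolutely continuous with respect to its quadratic variation.

(iii) Time-homogeneity is needed, as the planar martingale $(Y^2_t,\q(W_t)-(Y^2_t)^2+t)$ shows.

(iv) Path continuity is needed even for $d=1$. Let $V$ move like $W$ and, at rate one, jump from $v$ to $\q^{-1}(\q(v)-\q''(v)/2)$. Then $\q(V)$ is a strong Markov local martingale. The continuous martingale $N$, now with integrand $\1_{\{\q'(V_{t-})=0\}}$, is orthogonal to its continuous part and to all compensated jump integrals.

(v) According to \cite[Theorem~3.1]{Rev}, all bounded variables $f(Z_T)$ would be representable. By Lemma~\ref{lem: gen} below this would give the RP for $Z$. The proof in \cite{Rev} identifies the process started in $x$ with a translate of its increments, which is not valid for general Markov processes.
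\end{remark}

We turn to extremality. Fix a good version $(B,C)$ of the characteristics of $\X$ in the sense of \cite[Proposition~II.2.9]{JS}. Let $\mathscr S(B,C,x_0)$ be the convex set of laws on $\Omega$ under which $\X$ starts in $x_0$ and is a semimartingale with these characteristics.

\begin{theorem}\label{theo: extremal}
For $d\le2$, statements \textup{(a)} and \textup{(b)} are equivalent to
\begin{enumerate}
\item[\textup{(c)}] $\P_{x_0}$ is an extreme point of $\mathscr S(B,C,x_0)$.
\end{enumerate}
Moreover, \textup{(c)} holds for all diffusions in $\bR^d$ which are local martingales if and only if $d\le2$.
\end{theorem}

\begin{proof}
By \cite[Theorem~III.4.29]{JS}, (c) holds if and only if the RP holds and $\cF_0$ is trivial. The latter is Blumenthal's zero-one law. Now apply Theorems~\ref{theo: main} and~\ref{theo: SC} and Example~\ref{ex: 3d}.
\end{proof}

For instance, if $\sigma\colon\bR^2\to\bR^{2\times r}$ is any locally bounded Borel function, then every strong Markov family of solutions to $dY=\sigma(Y)\,dW$ consists of extremal solutions.

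\section{Proofs of Theorems~\ref{theo: main} and~\ref{theo: SC} and of Corollary~\ref{cor: 1d}}\label{sec: pf}

Identifying $\bR$ with $\bR\times\{0\}$, we assume $d=2$ until Section~\ref{sec: 1d}. A point $x$ is \emph{absorbing} if $\X$ is $\P_x$-a.s.\ constant. If $x_0$ is absorbing, all claims are trivial, so we exclude this case. Functions on $J$ are extended by zero.

\subsection{Preliminaries}\label{sec: prelim}
Let $\cH$ be the separable Hilbert space of $L^2$-bounded $\P$-martingales that start in zero. A closed subspace of $\cH$ is \emph{stable} if it is invariant under stopping. We recall that a stable subspace $\cS$ is invariant under stochastic integration within $\cH$, that $\cS^\perp$ is stable, and that $\cS$ and $\cS^\perp$ are strongly orthogonal. For a continuous $\bR^2$-valued local martingale $V$, the stochastic integrals with respect to $V$ that lie in $\cH$ form a stable subspace $\cS(V)$, and $\cS(V)^\perp=\{N\in\cH\colon\la N,V\ra=0\}$.

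For a bounded Borel function $f$, let $R_\lambda f(x)\triangleq\E_x\int_0^\infty e^{-\lambda t}f(\X_t)\,dt$, $R\triangleq R_1$, and
\[
M^f_t\triangleq e^{-t}Rf(\X_t)-Rf(x_0)+\int_0^te^{-s}f(\X_s)\,ds .
\]
The first lemma is essentially due to H.~Kunita and S.~Watanabe \cite{KW}.

\begin{lemma}\label{lem: gen}
Each $M^f$ is a bounded continuous martingale, and $\cH$ is the only stable subspace containing all $M^f$. Consequently, all local martingales are continuous, and the RP is equivalent to $\cS(\X^c)=\cH$.
\end{lemma}

\begin{proof}
By the strong Markov property, $M^f_T=\E[M^f_\infty\mid\cF_T]$ for all stopping times $T$. As $M^f$ is predictable, the section theorem shows that it is indistinguishable from a c\`adl\`ag martingale. A predictable martingale is continuous.

We have $R_\lambda g=Rf$ for $f=g+(1-\lambda)R_\lambda g$. So $R_\lambda g(\X)$ is a continuous semimartingale whose martingale part is an integral with respect to $M^f$. By uniqueness of Laplace transforms, the variables
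\[
\xi=\int_{t_1<\dots<t_n}\prod_{i=1}^ne^{-\lambda_it_i}f_i(\X_{t_i})\,dt_1\cdots dt_n,\qquad \lambda_i>0,\ f_i\in C_b(\bR^2),
\]
are total in $L^2(\P)$. Put $\kappa_k=\sum_{i>k}\lambda_i$, $v_n=1$ and $v_k=R_{\kappa_k}(f_{k+1}v_{k+1})$. The Markov property gives $\E[\xi\mid\cF_t]=\sum_{k=0}^nI^k_te^{-\kappa_kt}v_k(\X_t)$, where $I^k_t$ is the integral of the first $k$ factors over $\{t_1<\dots<t_k\le t\}$. As $I^k$ has finite variation, this martingale is a constant plus a sum of integrals with respect to martingales $M^f$. The remaining claims follow by the density of bounded martingales in $H^1$ and localization.
\end{proof}

Let $D$ be a disc, $g$ a bounded Borel function, $T$ a stopping time and $T'$ the first time after $T$ at which $\X\notin D$. The strong Markov property and the section theorem also give, a.s.,
\begin{equation}\label{eq: harmonic}
\E_{\X_t}\big[g(\X_{\tau_D});\tau_D<\infty\big]=\E\big[g(\X_{T'})\1_{\{T'<\infty\}}\mid\cF_t\big]\quad\text{for all }t\in[T,T').
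\end{equation}
Taking rational $T$, we see that $p_D(\X)$ and $(p_D\s_D)(\X)$ are locally given by continuous martingales while $\X\in D$. This justifies the definition of $\Lambda^{\s_D}_k$.

\begin{lemma}\label{lem: zeta}
There are stopping times $\zeta_m\uparrow\zeta$ with $\zeta_m\le m$ and $\zeta_m<\zeta$ such that, a.s., $\X$ is constant on no non-trivial subinterval of $[0,\zeta)$, and each $M^f$ is constant on $[\zeta,\infty)$.
\end{lemma}

\begin{proof}
Let $S\triangleq\inf\{t\colon\X_t\neq\X_0\}$. If $\P_x(S>0)>0$, this probability is one by the zero-one law. The strong Markov property at $S$ then forces $S=\infty$, so $x$ is absorbing. By the Markov property at rational times, a.s.\ $\X$ has intervals of constancy only at absorbing points.

Take a bounded continuous injection $\phi\colon\bR^2\to\bR^2$. The variance $v\triangleq R(|\phi|^2)-|R\phi|^2$ vanishes exactly at the absorbing points, and $v(\X)$ is continuous by Lemma~\ref{lem: gen}. The times $\zeta\triangleq\inf\{t\colon v(\X_t)=0\}$ and $\zeta_m\triangleq m\wedge\inf\{t\colon v(\X_t)\le1/m\}$ have the required properties, since $Rf=f$ at absorbing points.
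\end{proof}

By separability, there are functions $|f_j|\le1$, $j\geq 1$, such that the $M^{f_j}$ generate $\cH$ as a stable subspace. Put
\[
A\triangleq\sum_j2^{-j}\la Rf_j(\X)\ra,\qquad\m(d\omega,dt)\triangleq e^{-2t}\,dA_t(\omega)\,\P(d\omega).
\]
The measure $\m$ is finite, and $d\la M\ra\ll dA$ for all local martingales $M$. For a vector-valued continuous semimartingale $Y$, let $c(Y)$ be a predictable version of $d\la Y\ra/dA$. If $M\in\cH$ has the component $N$ in $\cS(\X^c)^\perp$, then the pair $(\X,M)$ satisfies $\rank c(\X,M)=\rank c(\X)+\1_{\{c(N)>0\}}$. Hence
\begin{equation}\label{eq: rank}
M\in\cS(\X^c)\quad\Longleftrightarrow\quad\rank c(\X,M)\le\rank c(\X)\quad\m\text{-a.e.}
\end{equation}
The next lemma is a form of Motoo's theorem on densities of additive functionals. We include a proof because we assume the semimartingale property for one starting point only.

\begin{lemma}\label{lem: Motoo}
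There is a Borel function $r$ with $\rank c(\X)=r(\X)$ $\m$-a.e.
\end{lemma}

\begin{proof}
With the stopping times $S_a\triangleq\inf\{t\colon A_t>a\}$, every measurable process $H\ge0$ satisfies
\[
\int H\,d\m=\int_0^\infty\E\big[e^{-2S_a}H_{S_a};S_a<\infty\big]\,da .
\]
Thus, under $\m$, the conditional law of the future $\X_{t+\cdot}$ given the predictable $\sigma$-field is $\P_{\X_t}$. By the same formula, for fixed $h>0$ the increments of $\la\X\ra$ and $\la Rf_j(\X)\ra$ over $[t,t+h]$ are limits in $\m$-measure of their discrete approximations. So they are $\m$-a.e.\ measurable functions of the future. By Lebesgue's differentiation theorem, so is $c(\X)_t$. Being also predictable, $\rank c(\X)$ equals its conditional expectation given the predictable $\sigma$-field, which is a Borel function of $\X_t$.
\end{proof}

The last preliminary lemma holds on any filtered probability space.

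\begin{lemma}\label{lem: Lip}
Let $Y$ be a continuous $\bR^2$-valued semimartingale and $N$ a continuous local martingale with $\la N,Y\ra=0$. If $\Phi\colon\bR^2\to\bR$ is Lipschitz and $\Phi(Y)$ is a semimartingale, then $\la N,\Phi(Y)\ra=0$.
\end{lemma}

\begin{proof}
After a continuous time change and an extension of the space, $dY=b\,dt+\sigma\,dW$ and $dN=\gamma\,dW'$, where $b,\sigma,\gamma$ are bounded and $(W,W')$ is a three-dimensional Brownian motion. Fix $t$, put $t_j=jt/n$, and write $\Delta_j$ for increments over $[t_j,t_{j+1}]$. Let $\sigma_j,\gamma_j$ be the averages of $\sigma,\gamma$ over $[t_{j-1},t_j]$, with $\sigma_0=0$ and $\gamma_0=0$. Then
\[
\sum_{j<n}\E\big[|\Delta_jY-\sigma_j\Delta_jW|^2+|\Delta_jN-\gamma_j\Delta_jW'|^2\big]\to0 .
\]
By the Cauchy--Schwarz inequality, $\sum_j\Delta_jN\,\Delta_j\Phi(Y)-\sum_j\xi_j\to0$ in $L^1$, where
\[
\xi_j\triangleq\gamma_j\,\Delta_jW'\,\big(\Phi(Y_{t_j}+\sigma_j\Delta_jW)-\Phi(Y_{t_j})\big).
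\]
Since $W$ and $W'$ are independent, the $\xi_j$ are martingale differences, and $\E\xi_j^2=O(n^{-2})$ uniformly in $j$. Hence $\sum_j\xi_j\to0$ in $L^2$.
\end{proof}

\subsection{Separating two copies of a diffusion}
Fix a disc $D$ and $\lambda>0$, and write $\tau=\tau_D$. Let $\mu^+,\mu^-$ be finite measures on $J\cap D$. Let $\P^\pm$ be the measure $\int\P_x\,\mu^\pm(dx)$, extended by an independent uniform variable $\upsilon$ on $(0,1)$ which is known at time zero.

\begin{lemma}\label{lem: sep}
There are disjoint Borel sets $B^+,B^-\subset J\cap D$ and stopping times $S^\pm\le\tau$ such that
\begin{enumerate}
\item[\textup{(i)}] $\P^\pm$-a.s., $\X_t\in B^\pm$ for all $t<S^\pm$;
\item[\textup{(ii)}] the two measures $\nu^\pm(f)\triangleq\E^\pm[e^{-\lambda S^\pm}f(\X_{S^\pm});S^\pm<\tau]$ coincide.
\end{enumerate}
\end{lemma}

\begin{proof}
Define kernels on $J\cap D$ by
\[
Q_tf(x)\triangleq\E_x[e^{-\lambda t}f(\X_t);t<\tau],\qquad U_\eps\triangleq\int_0^\eps Q_t\,dt,\qquad U\triangleq U_\infty .
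\]
Then $U=U_\eps+UQ_\eps$, and $\eps^{-1}\nu U_\eps\to\nu$ weakly as $\eps\to0$, for every finite measure $\nu$. Let $\eta^+-\eta^-$ be the Jordan decomposition of $(\mu^+-\mu^-)U$, and let $C^+,C^-$ be disjoint Borel sets carrying $\eta^+,\eta^-$.

\emph{Step 1.} We construct $S^\pm\le\tau$ with
\begin{equation}\label{eq: occ}
\E^\pm\int_0^{S^\pm}e^{-\lambda t}f(\X_t)\,dt=\eta^\pm(f).
\end{equation}
By symmetry, we only treat the plus sign. From $U=U_\eps+UQ_\eps$ we get $\eta^+\le\mu^+U_\eps+\eta^+Q_\eps$. Let $\chi$, with values in $[0,1]$, be a Borel density of the left side with respect to the right side. Viewing $\chi$ as a multiplication kernel and iterating, we find
\[
\eta^+=\sum_{k\ge0}\mu^+U_\eps\chi\,(Q_\eps\chi)^k,
\]
because $Q_\eps1\le e^{-\lambda\eps}$. The process
\[
\Theta^\eps_t\triangleq\frac1\eps\int_0^\eps\prod_{k\ge0\colon s+k\eps\le t}\chi(\X_{s+k\eps})\,ds
\]
is adapted, decreasing and $[0,1]$-valued. For $f\in C_b(\bR^2)$, splitting the time axis at the points $s+k\eps$ and using the Markov property gives
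\[
\E^+\int_0^\tau e^{-\lambda t}\Theta^\eps_tf(\X_t)\,dt=O(\eps)+\eps^{-1}\eta^+U_\eps f\longrightarrow\eta^+(f).
\]
By weak compactness in $L^2(\P^+\otimes e^{-\lambda t}dt)$ and Mazur's lemma, suitable convex combinations of $\Theta^{1/n},\Theta^{1/(n+1)},\dots$ converge a.e.\ as $n\to\infty$. Their upper limit is adapted and decreasing. Let $\Theta$ be its right-continuous regularization. Then $S^+\triangleq\tau\wedge\inf\{t\colon\Theta_t\le\upsilon\}$ satisfies $\{S^+>t\}=\{\tau>t,\Theta_t>\upsilon\}$, and \eqref{eq: occ} follows.

\emph{Step 2.} By the strong Markov property and \eqref{eq: occ}, $\nu^\pm U=\mu^\pm U-\eta^\pm$. So $\nu^+U=\nu^-U$, and hence $\nu^+U_\eps=\nu^-U_\eps$. Dividing by $\eps$ and letting $\eps\to0$ proves (ii).

\emph{Step 3.} Let $\Gamma^\pm\in\cF$ be the event that, for some $\eps>0$, $\X_t\in C^\pm$ for Lebesgue-a.e.\ $t\le\eps$. The two events are disjoint, and so are the Borel sets
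\[
B^\pm\triangleq\{x\in J\cap D\colon\P_x(\Gamma^\pm)=1\}.
\]
Suppose that (i) fails, say for the plus sign. The section theorem gives a stopping time $T$ with $\P^+(T<\infty)>0$ such that $T<S^+$ and $\X_T\notin B^+$ on $\{T<\infty\}$. By \eqref{eq: occ}, $\X_t\in C^+$ for a.e.\ $t<S^+$. So $\X_{T+\cdot}\in\Gamma^+$ a.s.\ on $\{T<\infty\}$. The strong Markov property yields $\X_T\in B^+$ a.s.\ on this event, a contradiction.
\end{proof}

\subsection{Two Lipschitz estimates}
In this subsection we fix a disc $D$ and a function $g\in C^\infty(\partial D)$, and we write $\tau=\tau_D$. Planarity enters through the next proposition.

\begin{proposition}\label{prop: Rado}
There is a constant $L$, depending only on $D$ and $g$, such that for every planar diffusion and all $x,y\in J_D$,
\[
\big|\E_x[g(\X_\tau)\mid\tau<\infty]-\E_y[g(\X_\tau)\mid\tau<\infty]\big|\le L\,|\s_D(x)-\s_D(y)| .
\]
\end{proposition}

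\begin{proof}
We may assume that $D$ is the unit disc. Put $L\triangleq3\sum_{n\in\mathbb Z}|n|^3|\hat g_n|$, where $\hat g_n$ are the Fourier coefficients of $g$. This number is invariant under rotations. For $\lambda>0$ let
\[
\pi(z,\cdot)\triangleq\E_z[e^{-\lambda\tau};\tau<\infty,\X_\tau\in\cdot\,],\qquad
\mu^+\triangleq\frac{\delta_x}{\pi(x,\partial D)},\qquad\mu^-\triangleq\frac{\delta_y}{\pi(y,\partial D)} .
\]
The signed measure $\beta\triangleq\mu^+\pi-\mu^-\pi$ on $\partial D$ has total mass zero. It suffices to prove
\begin{equation}\label{eq: beta}
|\beta(g)|\le L\,\Big|\int z\,\beta(dz)\Big|
\end{equation}
and to let $\lambda\to0$. We may assume $\beta\ne0$.

\emph{Step 1: a line separates the two signs of $\beta$.} Apply Lemma~\ref{lem: sep}. By its part (ii) and the strong Markov property at $S^\pm$,
\[
\beta=\E^+[e^{-\lambda\tau};S^+=\tau<\infty,\X_\tau\in\cdot\,]-\E^-[e^{-\lambda\tau};S^-=\tau<\infty,\X_\tau\in\cdot\,].
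\]
By part (i), the positive and negative parts of $\beta$ are therefore carried by disjoint non-empty sets $G^+,G^-\subset\partial D$ with the following property. Every $z\in G^+$ is joined to $x$ by a path in $B^+\cup\{z\}$, and every $z\in G^-$ is joined to $y$ by a path in $B^-\cup\{z\}$.

Suppose that the convex hulls of $G^+$ and $G^-$ meet. By Kirchberger's theorem, the same is true for two subsets with at most four points in total. As these are distinct points of a circle, there are $z^1,z^3\in G^+$ and $z^2,z^4\in G^-$ with $z^1,z^2,z^3,z^4$ in cyclic order. We get a path from $z^1$ to $z^3$ in $B^+\cup\{z^1,z^3\}$ and a path from $z^2$ to $z^4$ in $B^-\cup\{z^2,z^4\}$. These are disjoint paths in $\overline D$, which contradicts the Jordan curve theorem.

So the convex hulls are disjoint, and some line separates them weakly. After a rotation, there is an $a\in[-1,1]$ such that the first coordinate satisfies $z_1\ge a$ on $G^+$ and $z_1\le a$ on $G^-$. Consequently,
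\begin{equation}\label{eq: sign}
\int|z_1-a|\,|\beta|(dz)=\int (z_1-a)\,\beta(dz)=\int z_1\,\beta(dz).
\end{equation}

\emph{Step 2.} As a function of $\cos t$, the Chebyshev polynomial $\cos nt$ is $n^2$-Lipschitz. Thus $\sin nt/\sin t=\sum_{j=0}^{n-1}\cos((n-1-2j)t)$ is bounded by $n$ and $n^3$-Lipschitz in $\cos t$. Summing the Fourier series, we obtain
\[
g(z)=g_1(z_1)+z_2\,g_2(z_1),\qquad z\in\partial D,
\]
where $g_1,g_2$ are $(L/3)$-Lipschitz on $[-1,1]$ and $|g_2|\le L/3$. Hence
\[
|g(z)-g_1(a)-g_2(a)z_2|\le\tfrac23L\,|z_1-a| .
\]
Integrating with respect to $\beta$ and using \eqref{eq: sign}, we get \eqref{eq: beta}.
\end{proof}

Let $\cK$ be the set of $L$-Lipschitz functions $h\colon\overline D\to\bR$ with $h=g$ on $\partial D$ and $|h|\le\|g\|_\infty$. It is convex and compact in $C(\overline D)$. In the next proposition, $\tau$ may be infinite with positive probability.

\begin{proposition}\label{prop: Dirichlet}
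Suppose that $\X$ is a local martingale under every $\P_x$. Then there is an $h\in\cK$ such that $h(\X_{\cdot\wedge\tau})$ is a $\P_x$-martingale for all $x\in J\cap D$.
\end{proposition}

\begin{proof}
Add an independent standard exponential variable $\mathbf e$, known at time zero, and set
\[
w_h(x)\triangleq\E_x[h(\X_{\tau\wedge\mathbf e})]-h(x),\qquad x\in J\cap D .
\]
If $w_h=0$, then $e^{-(t\wedge\tau)}h(\X_{t\wedge\tau})+\int_0^{t\wedge\tau}e^{-s}h(\X_s)\,ds$ is a martingale by the Markov property. Integration by parts shows that the bounded process $h(\X_{\cdot\wedge\tau})$ is then a martingale, too.

We claim that, for all finite measures $\mu^\pm$ on $J\cap D$,
\begin{equation}\label{eq: claim}
\inf_{h\in\cK}|\mu^+(w_h)-\mu^-(w_h)|=0 .
\end{equation}
This suffices. Indeed, for $x_1,\dots,x_n\in J\cap D$ it shows that no linear functional strictly separates the origin from the compact convex set $\{(w_h(x_i))_{i\le n}\colon h\in\cK\}$. So the compact sets $\{h\in\cK\colon w_h(x)=0\}$, $x\in J\cap D$, have the finite intersection property, and hence a common element.

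To prove \eqref{eq: claim}, we may assume that $\mu^\pm$ have mass at most one. Apply Lemma~\ref{lem: sep} with $\lambda=1$ and put $\varrho^\pm\triangleq S^\pm\wedge\mathbf e$. The strong Markov property gives
\[
\mu^\pm(w_h)=\E^\pm[h(\X_{\varrho^\pm})-h(\X_0)]+\nu^\pm(w_h).
\]
Since $\nu^+=\nu^-$,
\begin{equation}\label{eq: diff}
\mu^+(w_h)-\mu^-(w_h)=\E^+[h(\X_{\varrho^+})-h(\X_0)]-\E^-[h(\X_{\varrho^-})-h(\X_0)].
\end{equation}
Fix $\eps>0$.

\emph{Step 1: reduction to compact sets.} We drop the sign from the notation. For $\delta>0$, on $\{\varrho>\delta\}$ the path $(\X_{u(\varrho-\delta)})_{u\in[0,1]}$ a.s.\ takes its values in $B$. The $B$-valued paths form a coanalytic, hence universally measurable, subset of $C([0,1];\bR^2)$. By inner regularity, this subset has a compact subset which contains our path outside an event of measure at most $\delta$. The union $K\subset B$ of the ranges of its elements is compact. Let $\varrho_K\triangleq\varrho\wedge\inf\{t\colon\X_t\notin K\}$. Outside the exceptional event, $\varrho-\delta\le\varrho_K\le\varrho$. As $\X$ is continuous and bounded on $[0,\varrho]$, for small $\delta$ we get
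\begin{equation}\label{eq: compact}
\E^\pm\big|\X_{\varrho^\pm}-\X_{\varrho^\pm_K}\big|\le\eps .
\end{equation}
The resulting sets $K^+,K^-$ are disjoint compact subsets of $D$.

\emph{Step 2: one elliptic equation for both copies.} The measures
\[
\alpha^\pm(dz)\triangleq\E^\pm\int_0^{\varrho_K^\pm}\1_{\{\X_t\in dz\}}\,d\la\X\ra_t
\]
take values in the positive semidefinite matrices and are carried by $K^\pm$. They are finite, because $\X_{\cdot\wedge\tau}$ is a bounded martingale. Let $\phi$ be a smooth symmetric probability density supported in a disc of radius at most $\eps$ around the origin. We take the radius so small that the smooth functions $a^\pm\triangleq\alpha^\pm*\phi$ have disjoint compact supports in $D$, and that $K^\pm+\operatorname{supp}\phi\subset D$. Choose $\psi\in C_c^\infty(D)$ with $\psi=\pm1$ on the support of $a^\pm$. Then choose $\kappa>0$ with $\kappa\|g\|_\infty\|\Delta\psi\|_{L^1}\le\eps$.

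The matrix field $a\triangleq a^++a^-+\kappa\,\mathrm{Id}$ is smooth and uniformly elliptic. Hence the Dirichlet problem
\[
\tr(a\nabla^2h)=0\ \text{ in }D,\qquad h=g\ \text{ on }\partial D,
\]
has a solution $h\in C^2(\overline D)$, see \cite[Theorem~6.14]{GT}. The value $h(x)$ is the expectation of $g$ at the exit position of the driftless diffusion with covariance matrix $a$ started in $x$. That diffusion leaves $D$ a.s.\ and its scale map is the identity. So $h\in\cK$ by Proposition~\ref{prop: Rado}. Multiplying the equation by $\psi$ and integrating, we obtain
\begin{equation}\label{eq: pde}
\Big|\int_D\tr\big((a^+-a^-)\nabla^2h\big)\,dz\Big|=\kappa\,\Big|\int_D\psi\,\Delta h\,dz\Big|=\kappa\,\Big|\int_Dh\,\Delta\psi\,dz\Big|\le\eps .
\end{equation}

\emph{Step 3.} The function $\bar h\triangleq h*\phi$ is smooth near $K^\pm$, and $|\bar h-h|\le L\eps$ there. By It\^o's formula,
\[
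\E^\pm\big[\bar h(\X_{\varrho_K^\pm})-\bar h(\X_0);\varrho_K^\pm>0\big]=\frac12\int\tr(\nabla^2\bar h\,d\alpha^\pm)=\frac12\int_D\tr(a^\pm\nabla^2h)\,dz .
\]
Together with \eqref{eq: diff}, \eqref{eq: compact} and \eqref{eq: pde}, this yields $|\mu^+(w_h)-\mu^-(w_h)|\le(6L+1)\eps$. Thus \eqref{eq: claim} holds.
\end{proof}

\subsection{From exit positions to all martingales}
For $n\in\mathbb N$, consider the open discs of radius $1/n$ with centers in $(2n)^{-1}\mathbb Z^2$. Put $T_0\triangleq0$. On $\{T_k<\infty\}$, let $D_k$ be the disc whose center is nearest to $\X_{T_k}$, with a fixed rule for ties, and let $T_{k+1}$ be the first exit time from $D_k$ after $T_k$. On $\{T_k=\infty\}$ let $T_{k+1}\triangleq\infty$. Since $\X_{T_k}$ has distance at least $1/(2n)$ from $\partial D_k$, we have $T_k\to\infty$. We suppress the dependence on $n$ and write $\Delta_kN\triangleq N_{T_{k+1}}-N_{T_k}$.

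We call a stable subspace $\cS$ \emph{sufficient at level $n$} if
\begin{equation}\label{eq: suff}
\big|\E\big[\1_F\,\Delta_kN\,g(\X_{T_{k+1}});T_{k+1}<\infty\big]\big|\le\|g\|_\infty\,\E\big[\1_F(\Delta_kN)^2\big]^{1/2}\,\P(F,T_{k+1}=\infty)^{1/2}
\end{equation}
for all $N\in\cS^\perp$, $k\ge0$, discs $D$, functions $g\in C^\infty(\partial D)$ and events $F\in\cF_{T_k}$ contained in $\{T_k<\infty,D_k=D\}$. Inequality \eqref{eq: suff} bounds the total variation of a signed measure on $\partial D$. It therefore extends to bounded Borel functions $g$.

\begin{lemma}\label{lem: local}
If $\cS_n$ is sufficient at level $n$ for every $n$, then $\dist(M,\cS_n)\to0$ for every $M\in\cH$.
\end{lemma}

\begin{proof}
The martingales $M$ with this property form a stable subspace. By Lemmas~\ref{lem: gen} and~\ref{lem: zeta}, it suffices to consider $M^f_{\cdot\wedge\zeta_m}$ with $|f|\le1$ and fixed $m$. Put
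\[
G_k\triangleq\{T_k<\zeta_m\},\qquad\delta_k\triangleq\1_{G_k}\big(1\wedge(T_{k+1}-T_k)\big),\qquad T^*\triangleq\min\{T_k\colon T_k\ge\zeta_m\}.
\]
The oscillation of $\X$ on $[T_k,T_{k+1})$ is at most $2/n$. As $\zeta_m<\zeta$ and $\X$ has no interval of constancy before $\zeta$, a compactness argument gives $\max_k\delta_k\to0$ a.s.\ as $n\to\infty$. Thus $T^*\to\zeta_m$. Since $\sum_k\delta_k\le m+1$, also $\E\sum_k\delta_k^2\to0$.

On $G_k$ we have
\[
\Delta_kM^f=e^{-T_k}Rf(\X_{T_{k+1}})\1_{\{T_{k+1}<\infty\}}-e^{-T_k}Rf(\X_{T_k})+r_k,\qquad|r_k|\le2\delta_k .
\]
Let $N\in\cS_n^\perp$. We multiply this identity by $\1_{G_k}\Delta_kN$ and take expectations. The second term contributes zero. For the first term we use \eqref{eq: suff} with $g=Rf$, $F=G_k\cap\{D_k=D\}$, and the martingale $\int e^{-T_k}\1_{(T_k,T_{k+1}]}\,dN\in\cS_n^\perp$. Note that $\P(F,T_{k+1}=\infty)\le\E[\1_F\delta_k^2]$. Summing over $D$ and $k$ with the Cauchy--Schwarz inequality, we get
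\[
\big|\E[N_\infty M^f_{T^*}]\big|=\Big|\sum_k\E[\1_{G_k}\Delta_kN\,\Delta_kM^f]\Big|\le3\,\|N\|_{\cH}\Big(\E\sum_k\delta_k^2\Big)^{1/2}.
\]
Hence $\dist(M^f_{\cdot\wedge T^*},\cS_n)\to0$. Finally, $M^f_{\cdot\wedge T^*}\to M^f_{\cdot\wedge\zeta_m}$ in $\cH$ by bounded convergence.
\end{proof}

\subsection{Proof of (a) $\Longrightarrow$ (b)}
A Borel set $B$ is $\Lambda_k^\varphi$-null if and only if $\rank c(\varphi(\X))<k$ holds $\m$-a.e.\ on $\{\X\in B\}$. Under the RP, the martingale part of $\s_D(\X)$ is locally an integral $\int H\,d\X^c$ with a matrix-valued $H$. So $c(\s_D(\X))=Hc(\X)H^\top$, and
\begin{equation}\label{eq: rank s}
\rank c(\s_D(\X))\le\rank c(\X)\qquad\m\text{-a.e. on }\{\X\in J_D\}.
\end{equation}
This implies (b).\qed

\subsection{Proof of (b) $\Longrightarrow$ (a)}
Let $r$ be as in Lemma~\ref{lem: Motoo}. For $k=1,2$, the set $J_D\cap\{r<k\}$ is $\Lambda^\id_k$-null, and therefore $\Lambda_k^{\s_D}$-null. So \eqref{eq: rank s} holds for every disc $D$.

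Fix $n$. For $t\in[T_k,T_{k+1}]$, consider the continuous martingales
\[
p_t\triangleq\P(T_{k+1}<\infty\mid\cF_t),\qquad y_t\triangleq\E[\X_{T_{k+1}}\1_{\{T_{k+1}<\infty\}}\mid\cF_t].
\]
Both vanish from the first zero of $p$ on. Put $Y\triangleq y/p$ on $\{p>0\}$ and $Y\triangleq0$ elsewhere. By \eqref{eq: harmonic}, on $[T_k,T_{k+1})$ we have $p=p_{D_k}(\X)$, and $Y=\s_{D_k}(\X)$ as long as $p>0$. Define a continuous $\bR^2$-valued local martingale $V^n$ by $V^n_0=0$ and
\[
dV^n\triangleq dy-Y\,dp=\1_{\{p>0\}}\,p\,dY^c\qquad\text{on each }[T_k,T_{k+1}].
\]
By \eqref{eq: rank s},
\begin{equation}\label{eq: rank V}
\rank c(V^n)\le\rank c(\X)\qquad\m\text{-a.e.}
\end{equation}

We claim that $\cS(V^n)$ is sufficient at level $n$. Let $N,k,D,g,F$ be as in \eqref{eq: suff}. We work on the event $F$ and the interval $[T_k,T_{k+1}]$, and set $h_t\triangleq\E[g(\X_{T_{k+1}})\1_{\{T_{k+1}<\infty\}}\mid\cF_t]$. By Proposition~\ref{prop: Rado} and McShane's extension theorem, there is a Lipschitz function $\Phi$ on $\bR^2$ with $|\Phi|\le\|g\|_\infty$ and
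\[
\E_x[g(\X_{\tau_D})\mid\tau_D<\infty]=\Phi(\s_D(x)),\qquad x\in J_D .
\]
Thus $h=p\,\Phi(Y)$. On $\{p>0\}$, the process $\Phi(Y)=h/p$ is locally a semimartingale, and $d\la N,Y\ra=0$ because $\la N,V^n\ra=0$. Lemma~\ref{lem: Lip}, applied up to the times at which $p$ falls to $1/j$, $j\in\mathbb N$, gives $d\la N,\Phi(Y)\ra=0$ on $\{p>0\}$. Hence
\[
d\la N,h\ra=\Phi(Y)\,d\la N,p\ra .
\]
By the Kunita--Watanabe inequality, the left side of \eqref{eq: suff} is at most
\[
\|g\|_\infty\,\E[\1_F(\Delta_kN)^2]^{1/2}\,\E[\1_F(\Delta_kp)^2]^{1/2}.
\]
Since $\E[\1_F(\Delta_kp)^2]=\E[\1_Fp_{T_k}(1-p_{T_k})]\le\P(F,T_{k+1}=\infty)$, the claim follows.

Now let $M\in\cH$, and let $T$ be a stopping time such that $\X^c_{\cdot\wedge T}$ is bounded. By Lemma~\ref{lem: local}, the triple $Z\triangleq(\X^c_{\cdot\wedge T},M)$ is the limit in $\cH^3$ of triples $Z^n$ with components in $\cS(V^n)$. Along a subsequence, $c(Z^n)\to c(Z)$ $\m$-a.e. The rank is lower semicontinuous and $\rank c(Z^n)\le\rank c(V^n)$. So \eqref{eq: rank V} yields $\rank c(Z)\le\rank c(\X)$ $\m$-a.e. Letting $T\uparrow\infty$ and using \eqref{eq: rank}, we conclude that $M\in\cS(\X^c)$. This completes the proof of Theorem~\ref{theo: main}.\qed

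\subsection{Proof of Theorem~\ref{theo: SC}}
We distinguish two cases.

\smallskip
\emph{Case (i): $\X$ is a local martingale under every $\P_x$.}
By Lemma~\ref{lem: local}, it is enough to show that $\cS(\X^c)$ is sufficient at every level. Let $N,k,D,g,F$ be as in \eqref{eq: suff}, and take $h$ from Proposition~\ref{prop: Dirichlet}. By the strong Markov property,
\[
H_t\triangleq\1_F\big(h(\X_{t\wedge T_{k+1}})-h(\X_{T_k})\big)\1_{\{t\ge T_k\}}
\]
is a bounded martingale. Lemma~\ref{lem: Lip} gives $\la N,H\ra=0$. Hence $\E[\1_F\,\Delta_kN\,\xi]=0$, where $\xi\triangleq\lim_{t\to\infty}h(\X_{t\wedge T_{k+1}})$ on $F$. We have $\xi=g(\X_{T_{k+1}})$ if $T_{k+1}<\infty$, and always $|\xi|\le\|g\|_\infty$. So the left side of \eqref{eq: suff} is at most $\|g\|_\infty\E[\1_F|\Delta_kN|;T_{k+1}=\infty]$. The Cauchy--Schwarz inequality gives \eqref{eq: suff}.

\smallskip
\emph{Case (ii): the general case.}
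We remove the drift by a change of time and measure. We use two facts from \cite[Section~3 and Theorem~6.27]{CJPS} on diffusions which are semimartingales under every $\P_x$. First, there are a continuous increasing additive functional $F$ and Borel functions $b,a$ such that, under every $\P_x$, the drift of $\X$ is $\int b(\X)\,dF$ and $\la\X\ra=\int a(\X)\,dF$. Second, $\X^c$ and the stochastic integrals of functions of $\X$ with respect to it have measurable versions which do not depend on $x$ and are additive at stopping times.

By the first fact, we may take $\theta=(a^\dagger b)(\X)$, where $a^\dagger$ is the pseudoinverse. Put
\[
K\triangleq\int_0^\cdot\theta^\top d\la\X\ra\,\theta,\qquad Z\triangleq\exp\Big(-\int_0^\cdot\theta\,d\X^c-\frac12K\Big).
\]
Let $\gamma$ be the inverse of the homeomorphism $t\mapsto t+K_t$ of $\bR_+$, and set $\tilde\X_t\triangleq\X_{\gamma_t}$ and $\tilde Z_t\triangleq Z_{\gamma_t}$. Since $K_{\gamma_t}\le t$, Novikov's condition shows that $\tilde Z$ is a positive $(\cF_{\gamma_t})$-martingale under each $\P_x$. Hence the consistent prescriptions
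\[
\Q_x(G)\triangleq\E_x\big[\tilde Z_t\1_G(\tilde\X)\big],\qquad G\in\sigma(\X_s,s\le t),\ t\geq 0,
\]
define a Borel family of probability measures on $\Omega$.

Let $S$ be a bounded stopping time, and put $\tilde S\triangleq S(\tilde\X)$ and $T\triangleq\gamma_{\tilde S}$. Then $T$ is a stopping time, and additivity gives, a.s.,
\[
\tilde\X_{\tilde S+t}=\tilde\X_t(\X_{T+\cdot}),\qquad\tilde Z_{\tilde S+t}=\tilde Z_{\tilde S}\;\tilde Z_t(\X_{T+\cdot}).
\]
So the strong Markov property of $(\P_x)$ at $T$ yields that of $(\Q_x)$ at $S$. Thus $(\Q_x)_{x\in J}$ is a diffusion. By Girsanov's theorem, $\X$ is a local martingale under every $\Q_x$. By Case~(i), the RP holds under $\Q_{x_0}$.

Let $u\triangleq Rf$, where $R$ is still the resolvent of $(\P_x)$. On each bounded time interval, $\Q_{x_0}$ is the law of $\tilde\X$ under a measure equivalent to $\P$. Hence $u(\X)$ is a continuous $\Q_{x_0}$-semimartingale, by the theorems of Girsanov and Stricker. By the RP, $\Q_{x_0}$-a.s.\ the densities of $d\la(\X,u(\X))\ra$ and $d\la\X\ra$ with respect to a dominating measure have the same rank almost everywhere. This property of the quadratic variations is invariant under locally equivalent changes of measure and under the time change $\gamma$. So it holds $\P$-a.s., and \eqref{eq: rank} gives $M^f\in\cS(\X^c)$. Lemma~\ref{lem: gen} completes the proof.\qed

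\subsection{Proof of Corollary~\ref{cor: 1d}}\label{sec: 1d}
Let $d=1$ and write $\Lambda^\varphi=\Lambda^\varphi_1$.

\emph{Step 1.} Let $I$ be a regular interval. If it is a.s.\ not visited, all measures $\Lambda^\varphi$ vanish on $I$. Suppose that it is visited with positive probability. Then so is each $x\in I$, and by the strong Markov property $\X$ is a $\P_x$-semimartingale.

The process stopped at $\tau_I$ is a regular diffusion on $\overline I$. By \cite[Section~VII.3]{RY}, $\tau_I$ is a.s.\ finite, $\s_I$ is an increasing homeomorphism of $I$, and $Y\triangleq\s_I(\X)$ is, up to $\tau_I$, a time change of a Brownian motion run until it leaves $I$. The Green function of the latter is positive. Using the Markov property at rational times, we see that a Borel set $B\subset I$ is $\Lambda^{\s_I}$-null if and only if $\s_I(B)$ is Lebesgue-null.

The semimartingale property implies that $\q\triangleq\s_I^{-1}$ is locally a difference of convex functions, see \cite[Section~5]{CJPS}. So $d\la\X\ra=\q'_+(Y)^2\,d\la Y\ra$ while $\X\in I$. Hence $\Lambda^\id(B)=0$ if and only if $\int_{\s_I(B)}\q'_+(y)\,dy=0$, and this integral is the Lebesgue measure of $B$. Thus $\Lambda^{\s_I}\ll\Lambda^\id$ on $I$ if and only if $d\s_I\ll dx$. By Theorem~\ref{theo: main}, the condition of the corollary is necessary.

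\emph{Step 2.} Assume this condition, and let $D$ be any bounded open interval. Let $G$ be the set of points in $J\cap D$ from which $D$ is left through either endpoint with positive probability.

If $x<y$ belong to $G$, then $I\triangleq(x,y)$ is regular. Indeed, from $x$ the point $y$ is reached with positive probability, so $I\subset J$. For $z\in I$, consider the successive times at which $z$ is hit after a visit to $x$. On a path that reaches $y$, one of these times is followed by a visit to $y$ before $x$. By the strong Markov property, the process started in $z$ leaves $I$ through $y$ with positive probability. The other endpoint is treated in the same way.

On such an interval $I$, the functions $p_D>0$ and $p_D\s_D$ are affine in $\s_I$. So $\s_D$ is a smooth function of $\s_I$, and $\Lambda^{\s_D}\ll\Lambda^{\s_I}\ll\Lambda^\id$ on $I$ by Step~1. Countably many of these intervals cover the (possibly empty) interval $(\inf G,\sup G)$. On the rest of $J_D$, the function $\s_D$ takes at most four values, so $\Lambda^{\s_D}$ vanishes there by the occupation time formula. Hence (b) holds, and Theorem~\ref{theo: main} gives the RP.\qed

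\begin{thebibliography}{99}

\bibitem{ACU} A.~Anagnostakis, D.~Criens and M.~Urusov. On the hedging problem in general 1D diffusion markets. arXiv:2608.25223, 2026.

\bibitem{BCLR} M.~Basok, D.~Chelkak, B.~Laslier and M.~Russkikh. Harmonic functions on Tutte embeddings and linearized Monge--Amp\`ere equation. arXiv:2511.06587, 2025.

\bibitem{BGM} R.~M.~Blumenthal, R.~K.~Getoor and H.~P.~McKean. Markov processes with identical hitting distributions. \emph{Illinois J. Math.} 6:402--420, 1962.

\bibitem{CLR} D.~Chelkak, B.~Laslier and M.~Russkikh. Dimer model and holomorphic functions on t-embeddings of planar graphs. arXiv:2001.11871, 2020.

\bibitem{CS} T.~Choulli and C.~Stricker. Deux applications de la d\'ecomposition de Galtchouk--Kunita--Watanabe. In \emph{S\'eminaire de Probabilit\'es XXX}, 12--23. Springer, 1996.

\bibitem{CJPS} E.~\c Cinlar, J.~Jacod, P.~Protter and M.~J.~Sharpe. Semimartingales and Markov processes. \emph{Z. Wahrsch. Verw. Gebiete} 54:161--219, 1980.

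\bibitem{CU} D.~Criens and M.~Urusov. On the representation property for 1d general diffusion semimartingales. arXiv:2406.08109, 2024.

\bibitem{EH} H.~J.~Engelbert and J.~Hess. Stochastic integrals of continuous local martingales, II. \emph{Math. Nachr.} 100:249--269, 1981.

\bibitem{Fomin} S.~Fomin. Loop-erased walks and total positivity. \emph{Trans. Amer. Math. Soc.} 353:3563--3583, 2001.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, 2nd edition, 1983.

\bibitem{JMP} J.~Jacod, S.~M\'el\'eard and P.~Protter. Explicit form and robustness of martingale representations. \emph{Ann. Probab.} 28:1747--1780, 2000.

\bibitem{JS} J.~Jacod and A.~N.~Shiryaev. \emph{Limit Theorems for Stochastic Processes}. Springer, 2nd edition, 2003.

\bibitem{JY} J.~Jacod and M.~Yor. \'Etude des solutions extr\'emales et repr\'esentation int\'egrale des solutions pour certains probl\`emes de martingales. \emph{Z. Wahrsch. Verw. Gebiete} 38:83--125, 1977.

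\bibitem{KW} H.~Kunita and S.~Watanabe. On square integrable martingales. \emph{Nagoya Math. J.} 30:209--245, 1967.

\bibitem{QY} Z.~Qian and J.~Ying. Martingale representations for diffusion processes and backward stochastic differential equations. arXiv:0910.4911, 2009.

\bibitem{Rev} A.~R\'eveillac. Weak martingale representation for continuous Markov processes and application to quadratic growth BSDEs. arXiv:1108.3965, 2011.

\bibitem{RY} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}. Springer, 3rd edition, 1999.

\bibitem{Rost} H.~Rost. The stopping distributions of a Markov process. \emph{Invent. Math.} 14:1--16, 1971.

\bibitem{SY} D.~W.~Stroock and M.~Yor. On extremal solutions of martingale problems. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)} 13:95--164, 1980.

\end{thebibliography}

\end{document}
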